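# The GALI Law and Localized Tori in Exponentially Long Nonlinear Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattices of $N$ oscillators or symplectic maps, with coupling strength $\beta$, in which $m$ sites are excited. We prove that they possess localized, linearly stable $m$-dimensional invariant tori, on which the Generalized Alignment Indices (GALI) obey the predicted power laws for all time. The excluded frequencies have measure $O(\beta(\log N)^m+\beta^{1/40})$, with constants independent of $N$. Thus most tori survive, in spite of the phonon band, up to $N=\exp(c\beta^{-1/m})$. An example shows that this scale is optimal in the class of couplings considered. The result applies to coupled standard maps and, with no restriction on $N$, to a parametrically driven lattice with weak quartic coupling.

## 1. Introduction

This paper concerns the localized quasiperiodic oscillations that Bountis, Manos and Christodoulidi [1] observed in a driven quartic lattice and in a chain of coupled standard maps. Their tool was the GALI method of Skokos et al. [2], whose power laws on low-dimensional tori were obtained in [3,4] by an asymptotic analysis of determinants. The evidence for the tori in [1] is numerical and covers finite times, with $N=31$ and $N=20$ sites respectively. Later studies such as [5,6] also rely on numerical integration or truncated series.

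The obstacle to a proof is the phonon band. Periodic breathers can avoid it [7], but the harmonics of a quasiperiodic motion cannot, and so quasiperiodic breathers are not expected in an infinite dispersive chain ([8], and Problem 3 in [9]). Existence theorems for infinite lattices remove this obstacle by assuming no linear coupling [10,11], random frequencies or site-dependent couplings [12,13], a hyperbolic background [14], or an extra symmetry [15]. In a finite dispersive chain one can use KAM theorems with multiple normal frequencies [16,17], but their constants depend on $N$. To our knowledge, it has not been determined how large the system may be at a given coupling.

We show that the controlling quantity is $\beta(\log N)^m$. When it is small, most localized tori exist, are linearly stable, and satisfy the GALI law. When it is large, there are couplings for which this fails at most frequencies.

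Several ingredients are known. The KAM step has the form used by Eliasson and Kuksin [18]. The treatment of a narrow band as a single frequency comes from Nekhoroshev theory [19,20], and the use of exponentially small remainders in measure estimates goes back to Neishtadt [21]. Without dispersion we use Yuan's observation that each step involves only finitely many sites [10]. The new point is an iteration whose analytic estimates do not involve $N$, and in which individual phonon frequencies matter only for harmonics of order beyond a multiple of $\log N$.

In section 2 we recall the GALI indices and give a condition under which their law holds. In section 3 we state the main theorem, which we prove in section 4, and in section 5 we show that its scale is sharp. We then turn to the two models of [1] in sections 6 and 7, and present our conclusions in section 8.

## 2. The GALI indices of a reducible torus

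Let $v_1(t),\dots,v_k(t)$, $2\le k\le 2N$, solve the variational equations along an orbit. The index of order $k$ is [2]

$$\mathrm{GALI}_k(t)=\frac{\|v_1(t)\wedge\dots\wedge v_k(t)\|}{\|v_1(t)\|\cdots\|v_k(t)\|}.$$

The law proposed in [3,4] for an $m$-dimensional torus is

$$\mathrm{GALI}_k(t)\asymp\begin{cases}1,&2\le k\le m,\\ t^{-(k-m)},&m<k\le 2N-m,\\ t^{-2(k-N)},&2N-m<k\le 2N.\end{cases}\tag{1}$$

Here $\asymp$ means that the ratio of the two sides lies between two positive constants for all $t\ge1$. These constants may depend on the orbit and on the initial vectors. The following lemma is a precise form of the counting argument of [3,4].

**Lemma 1.** *Suppose that a time-dependent linear change of variables, bounded and with bounded inverse, brings the variational equations to the form*

$$\dot\eta=T\rho,\qquad\dot\rho=0,\qquad\dot w=Ew,\tag{2}$$

*where $T$ is a constant invertible $m\times m$ matrix, $m\ge 1$, and $E$ is constant and skew-symmetric. Then (1) holds for all initial vectors outside a proper algebraic subset of $(\mathbb R^{2N})^k$.*

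*Proof.* Such changes alter lengths and volumes by bounded factors. We may therefore remove the rotation $e^{tE}$ and take $T=1$. The propagator $M_t$ is then the direct sum of $m$ unit shears and an identity. It has $m$ singular values of order $t$, $m$ of order $1/t$, and the rest equal to one.

Hence $\bigwedge^kM_t$ is a matrix polynomial in $t$ of degree exactly $d=\min(k,m,2N-k)$. Its leading coefficient does not annihilate all decomposable $k$-vectors, since these span the exterior power. Outside a proper algebraic set, the volume is therefore $\asymp t^d$ and each length is $\asymp t$. The quotient $t^{d-k}$ gives (1). ∎

## 3. Localized tori of weakly coupled lattices

Let $S\subset\{1,\dots,N\}$ be a set of $m\ge1$ excited sites, with coordinates $(\theta,I)\in\mathbb T^m\times\mathbb R^m$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Every other site has a coordinate $z_j\in\mathbb R^2$. The equations of motion are
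$$\dot\theta=\partial_IH,\qquad \dot I=-\partial_\theta H,\qquad \dot z=J\nabla_zH,$$
where $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. All Hamiltonians are real, 1-periodic in $t$ and piecewise continuous in $t$, so that kicked maps are included.

The unperturbed frequency $\xi$ ranges over a compact set $\mathcal O\subset[-2\pi,2\pi]^m$. Put
$$D_r=\{|\mathrm{Im}\,\theta|_\infty<r,\ |I|_\infty<r,\ \|z\|<r\},$$
where $\|\cdot\|$ denotes the Euclidean norm and the associated operator norm. For $f$ holomorphic on $D_r$, let $|f|_r$ be its supremum plus its Lipschitz constant in $\xi$, both taken uniformly over $D_r$ and $t$. We call such a sum a Lipschitz norm.

We consider

$$H=\xi\cdot I+\tfrac12z^T\Lambda z+A(\theta,I,t;\xi)+B(z,t)+\beta W(\theta,I,z,t;\xi)\tag{3}$$

under the following hypotheses, with $0<s\le1/2$ and $M\ge1$ fixed.

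* **(H1)** $z^T\Lambda z=\sum_j\lambda_jz_j^Tz_j$, where all $\lambda_j$ belong to a fixed finite set $\mathcal L\subset(-\pi,\pi)$ such that $\lambda+\lambda'\ne0$ for all $\lambda,\lambda'\in\mathcal L$.
* **(H2)** $A=O(|I|^2)$, $B=O(\|z\|^3)$, and $|A|_s,|B|_s,|W|_s\le M$.
* **(H3)** The average $T_0$ of $\partial_I^2A(\theta,0,t;\xi)$ over $\theta$ and $t$ satisfies $\|T_0^{-1}\|\le M$.

We call (3) a *chain* if, in addition:

* $B=\sum_jB_j(z_j,t)$, with $B_j=O(\|z_j\|^4)$ and $|B_j|_s\le M$;
* $W=\sum_{j=0}^NW_j$, where $W_j$ involves no sites other than $j$ and $j+1$, and $|W_j|_s\le M$;
* $W_j=O(\|z\|^2)$ whenever $j,j+1\notin S$.

The chain is *dispersionless* if these last terms are $O(\|z\|^3)$. We write $d_j$ for the distance from $j$ to $S$.

In this section and the next, constants depend only on $m,s,M,\mathcal L$, and never on $N$.

**Theorem 1.** *There are $\beta_0,C>0$ such that, for $0<\beta\le\beta_0$, any $N\ge m$ and any $L\ge\max(1,\log N)$, there is a compact set $\mathcal O_*\subset\mathcal O$ with*

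$$\operatorname{meas}(\mathcal O\setminus\mathcal O_*)\le C(\beta L^m+\beta^{1/40})\tag{4}$$

*on which the following hold.*

*(i) There are a frequency $\omega(\xi)$ and a map $X(\varphi,t)$, 1-periodic in $t$, such that $X(\varphi+\omega t,t)$ is a solution for every $\varphi\in\mathbb T^m$. The Lipschitz norm of $\omega-\xi$ is at most $\beta^{1/2}$. On $|\mathrm{Im}\,\varphi|_\infty<s/2$ the map $X$ is analytic and within $\beta^{1/2}$ of $(\varphi,0,0)$. The set $X(\mathbb T^m,0)$ is an embedded invariant $m$-torus of the time-one map, on which every orbit is dense.*

*(ii) The variational equations along these solutions reduce to (2). In particular, all Lyapunov exponents vanish, and the GALI law (1) holds for almost all initial deviation vectors.*

*(iii) For a chain, these solutions satisfy $\|z_j(t)\|\le3\beta^{1/2}(e^{-d_j}+e^{-L})$ for all $t$.*

*For a dispersionless chain of any length, (i) and (ii) hold outside a set of measure at most $C\beta^{1/40}$, and there $\|z_j(t)\|\le\beta^{\frac13(3/2)^{d_j/2}}$.*

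Taking $L=c\beta^{-1/m}$ makes the right side of (4) equal to $C(c^m+\beta^{1/40})$. Most tori therefore survive in every lattice with $N\le\exp(c\beta^{-1/m})$, if $c$ and $\beta$ are small.

## 4. Construction of the tori

From now on $k\in\mathbb Z^m$ denotes a Fourier index, with $|k|=\sum|k_i|$, and $\Pi_\kappa$ is the truncation to $|k|\le\kappa$.

We give $z$ degree one and $I$ degree two. Let $f_d$ be the part of $f$ of degree $d$, and put $f^{\rm low}=f_0+f_1+f_2$ and $f^{\rm high}=f-f^{\rm low}$. The Poisson bracket, normalized by $\dot f=\{f,H\}$, sends degrees $d,d'$ to degree $d+d'-2$. Cauchy's estimates on Euclidean balls do not depend on the dimension, and give
$$|f_d|_r\le|f|_r,\qquad|\{f,g\}|_{r-\sigma}\le C\sigma^{-2}|f|_r|g|_r.$$

**A. The homological equation**

Let $\mathcal N=\omega\cdot I+\frac12z^T\Omega z$, where $\Omega$ is real symmetric and commutes with $J$. Assume that $\omega-\xi$ and $\Omega-\Lambda$ have Lipschitz norm at most $\beta^{1/2}$. Put
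$$\mathcal DF=\partial_tF+\{F,\mathcal N\}=(\partial_t+\omega\cdot\partial_\theta+\mathcal A)F,\qquad\mathcal A=(J\Omega z)\cdot\nabla_z.$$

The coefficients of a polynomial of degree at most two are scalars, a vector $v$, and a symmetric matrix $\Sigma$. We measure them by the modulus, the Euclidean norm and the operator norm. For $s/2\le r\le s$ this is equivalent to the supremum norm, uniformly in $N$.

The matrix $R=e^{J\Omega}$ is orthogonal. The operator $U_k=e^{-ik\cdot\omega-\mathcal A}$ multiplies all coefficients by $e^{-ik\cdot\omega}$ and replaces $v$ by $Rv$ and $\Sigma$ by $R\Sigma R^T$. Therefore

$$\|U_k(\omega,\Omega)-U_k(\omega',\Omega')\|\le|k|\,|\omega-\omega'|_\infty+2\|\Omega-\Omega'\|.\tag{5}$$

Let $\Delta_k(\omega,\Omega)$ be the least distance to $2\pi\mathbb Z$ of the numbers $k\cdot\omega$, $k\cdot\omega\pm\mu$ and $k\cdot\omega\pm\mu\pm\mu'$, where $\mu,\mu'$ are eigenvalues of $\Omega$. If $\Omega$ has at most $q\ge1$ *distinct* eigenvalues, then

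$$\|(1-U_k)^{-1}\|\le Cq^2/\Delta_k(\omega,\Omega).\tag{6}$$

Indeed, $J\Omega$ has at most $2q$ spectral projections $\pi_a$, all orthogonal. On matrices, $U_k$ is diagonalized by the projections $\Sigma\mapsto\pi_a\Sigma\pi_b^T$, each of norm at most one. Vectors and scalars are treated in the same way.

For $G=G^{\rm low}$, let $[G]$ be obtained by averaging over $\theta$ and $t$ and keeping only the constant, the term linear in $I$, and the part of $\Sigma$ that commutes with $J$.

**Lemma 2.** *Let $\kappa,\Gamma\ge1$ and $s/2\le r\le s$, and suppose that*

$$\|(1-U_k)^{-1}\|\le\Gamma\qquad\text{for }0<|k|\le\kappa.\tag{7}$$

*For $G=G^{\rm low}$, the equation $\mathcal DF=\Pi_\kappa G-[G]$ can be solved degree by degree, with $F$ real and periodic in $t$, and*
$$|F|_r\le C\kappa^{m+1}\Gamma^2|G|_r.$$
*The norm of the $\theta$-average of $F$ is at most $C$ times that of $G$.*

*Proof.* The periodic solution of $\dot f+\mathcal Bf=g$ is

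$$f(t)=(1-e^{-\mathcal B})^{-1}\int_0^1e^{-\tau\mathcal B}g(t-\tau)\,d\tau.\tag{8}$$

For $k\ne0$ we use this with $\mathcal B=ik\cdot\omega+\mathcal A$. The operators $e^{-\tau\mathcal B}$ are isometries, and by (5) and (7) the solution operator has Lipschitz norm at most $C\kappa\Gamma^2$. There are at most $C\kappa^m$ modes, each of norm at most $|G|_r$.

Let $k=0$. Split $\Sigma$ into the parts $\frac12(\Sigma\mp J\Sigma J)$ that commute and anticommute with $J$. The operator $\mathcal A$ preserves this splitting. On vectors and anticommuting matrices, $U_0(\omega,\Lambda)$ has the eigenvalues $e^{\pm i\lambda}$ and $e^{\pm i(\lambda+\lambda')}$, which differ from one by (H1). The proof of (6), together with (5), shows that $(1-U_0)^{-1}$ is bounded by $C$ there, and (8) applies.

On scalars and commuting matrices the right side $g$ has zero mean. We then take
$$f(t)=\int_0^1\chi(\tau,\mathcal A)g(t-\tau)\,d\tau,\qquad\chi(\tau,x)=\frac{e^{-\tau x}}{1-e^{-x}}-\frac1x.$$
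For a small nonzero scalar $x$ this agrees with (8), so it solves the equation as an identity of power series. The function $\chi$ is holomorphic for $|x|<2\pi$, while $\|\mathcal A\|\le2\|\Omega\|$ stays uniformly below $2\pi$. This solution operator therefore also has Lipschitz norm at most $C$. All the formulas respect complex conjugation. ∎

**B. The iteration**

Set
$$\varepsilon_0=3M\beta,\qquad\varepsilon_{\nu+1}=\varepsilon_\nu^{3/2},\qquad\ell_\nu=\log(1/\varepsilon_\nu),\qquad\Gamma_\nu=\varepsilon_\nu^{-1/25}.$$
Let $\nu_*$ be the least $\nu\ge0$ with $\ell_\nu\ge400L$, and define

$$\sigma_\nu=\frac s{100}\left(\frac1{(\nu+1)^2}+\frac1{(|\nu-\nu_*|+1)^2}\right),\qquad\kappa_\nu=\frac{2\ell_\nu}{\sigma_\nu},\qquad r_{\nu+1}=r_\nu-4\sigma_\nu,\tag{9}$$

with $r_0=s$. The second term in $\sigma_\nu$ spends a fixed part of the analyticity width near step $\nu_*$. This is what will give exactly the power $L^m$ in (4).

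Whatever the value of $\nu_*$, we have $r_\nu>3s/4$, $\sigma_\nu^{-1}\le C\ell_\nu$ and $\kappa_\nu\le C\ell_\nu^2$.

We construct Hamiltonians $H^\nu=\mathcal N^\nu+P^\nu+Q^\nu$ on compact sets $\mathcal O_\nu$. Here $\mathcal N^\nu$ is a normal form as in part A with data $\omega_\nu,\Omega_\nu$, the term $P^\nu$ has degree at most two, $Q^\nu$ contains only degrees at least three, and
$$|P^\nu|_{r_\nu}\le\varepsilon_\nu,\qquad|Q^\nu|_{r_\nu}\le2M+1.$$
We start from $\mathcal O_0=\mathcal O$, $\omega_0=\xi$, $\Omega_0=\Lambda$, $P^0=\beta W^{\rm low}$ and $Q^0=A+B+\beta W^{\rm high}$. We let $\mathcal O_{\nu+1}$ be the subset of $\mathcal O_\nu$ on which (7) holds with $\omega_\nu,\Omega_\nu,\kappa_\nu,\Gamma_\nu$.

Let us describe one step. We drop the index $\nu$ and write $\lesssim$ for an inequality up to a factor $C\ell^C$. Apply Lemma 2 successively to
$$G_0=P_0,\qquad G_1=P_1+\{Q_3,F_0\},\qquad G_2=P_2+\{Q_4,F_0\}+\{Q_3,F_1\},$$
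obtaining $F_0,F_1,F_2$. The sums $F$ and $G$ satisfy $G=P+\{Q,F\}^{\rm low}$ and $\mathcal DF=\Pi_\kappa G-[G]$, with
$$|G|_{r-2\sigma}\lesssim\Gamma^4\varepsilon,\qquad|F|_{r-2\sigma}\lesssim\Gamma^6\varepsilon.$$

Let $\Phi$ be the time-one flow of $F$ at frozen $t$, and put $\mathsf Lg=\{g,F\}$. The transformed Hamiltonian is
$$\mathcal N+e^{\mathsf L}(P+Q)-\sum_{j\ge1}\frac{\mathsf L^{j-1}\mathcal DF}{j!}=\mathcal N+[G]+Q+\{Q,F\}^{\rm high}+\mathcal R,$$
where
$$\mathcal R=(1-\Pi_\kappa)G+(e^{\mathsf L}-1)P+(e^{\mathsf L}-1-\mathsf L)Q-\sum_{j\ge2}\frac{\mathsf L^{j-1}\mathcal DF}{j!}.$$

On $D_{r-3\sigma}$ the first term of $\mathcal R$ is bounded by $C\sigma^{-m}e^{-\kappa\sigma/2}|G|_{r-2\sigma}\lesssim\Gamma^4\varepsilon^2$. For the other terms, we bound the vector field of $F$ on $D_{r-3\sigma}$ and use $j$ Cauchy estimates with loss $\sigma/j$. This gives
$$|\mathsf L^jg|_{r-4\sigma}\le j!\,\big(C\sigma^{-2}|F|_{r-2\sigma}\big)^j|g|_{r-3\sigma}.$$
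Hence $|\mathcal R|_{r-4\sigma}\lesssim\Gamma^{12}\varepsilon^2=\varepsilon^{38/25}$.

Dropping constants, we set
$$\mathcal N^+=\mathcal N+[G],\qquad P^+=\mathcal R^{\rm low},\qquad Q^+=Q+\{Q,F\}^{\rm high}+\mathcal R^{\rm high}.$$
Since $38/25>3/2$, we have $|P^+|_{r-4\sigma}\le\varepsilon^{3/2}$ when $\beta_0$ is small. Since $\Gamma^6\varepsilon=\varepsilon^{19/25}$ and $19/25>3/4$, on $D_{r-4\sigma}$

$$\omega^+-\omega,\quad\Omega^+-\Omega,\quad Q^+-Q,\quad\Phi-\mathrm{id},\quad D\Phi-1\quad\text{have Lipschitz norm}\le\varepsilon^{3/4}.\tag{10}$$

As $\sum\varepsilon_\nu^{3/4}\le C\beta^{3/4}$, the induction closes.

On $\mathcal O_\infty=\bigcap\mathcal O_\nu$, the compositions $\Phi^0\circ\dots\circ\Phi^\nu$ converge on $D_{3s/4}$ by (10). The limit $\Psi$ is a periodic symplectic change of variables, Lipschitz in $\xi$, with $\Psi-\mathrm{id}$ and $D\Psi-1$ of size $O(\beta^{3/4})$. Passing to the limit in the integrated equations of motion shows that $\Psi$ carries solutions of
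$$H^\infty=\omega\cdot I+\tfrac12z^T\Omega z+Q^\infty$$
to solutions of $H$. Here $(Q^\infty)^{\rm low}=0$ and $|Q^\infty-A-B|_{3s/4}\le C\beta^{3/4}$. Thus $X(\varphi,t)=\Psi(\varphi,0,0,t)$ has the properties in (i). The density of the orbits is checked in part D.

We shall need a sharper bound on the width of the band:

$$\|\Omega_\nu-\Lambda\|\le C\beta\qquad\text{for all }\nu.\tag{11}$$

By (10), the steps $\nu\ge1$ contribute $O(\beta^{9/8})$. At step zero, brackets of $\beta W^{\rm high}$ with the parts of $F$ are $O(\beta^{3/2})$. Since $A$ has degree at least four and $\{B,F_0\}=0$, we have $G_1=O(\beta)$. The $\theta$-average of $F_1$ is then $O(\beta)$ by Lemma 2.

Up to $O(\beta)$, the part of $G_2$ quadratic in $z$ is the bracket of the cubic part of $B$ with $F_1$. As $B$ does not depend on $\theta$, the average of this bracket involves only the $\theta$-average of $F_1$. This proves (11).

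**C. The excluded frequencies**

If $k\ne0$ and $h$ has Lipschitz constant at most $\|k\|/2$ on a compact subset of $\mathcal O$, then on that subset

$$\operatorname{meas}\{\xi:\operatorname{dist}(k\cdot\xi+h(\xi),2\pi\mathbb Z)<\gamma\}\le C\gamma.\tag{12}$$

We may assume $\gamma\le1$. On a line parallel to $k$, the function $k\cdot\xi+h$ meets at most $C\|k\|$ of the intervals in question, and the preimage of each has diameter at most $4\gamma/\|k\|$. Fubini's theorem gives (12).

By Weyl's inequality, the ordered eigenvalues of $\Omega_\nu$ have Lipschitz constant at most $\beta^{1/2}$. So (12) applies to every number in the definition of $\Delta_k$.

**Case I: general coupling.** First let $\nu<\nu_*$. We apply (6) to $\Lambda$, which has at most $|\mathcal L|$ distinct eigenvalues. By (5), (11) and a Neumann series, (7) holds as soon as
$$\Delta_k(\omega_\nu,\Lambda)\ge C(\beta+\Gamma_\nu^{-1})\qquad\text{for }0<|k|\le\kappa_\nu.$$
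Step $\nu$ therefore excludes a measure of at most $C\kappa_\nu^m(\beta+\Gamma_\nu^{-1})$. Moreover $\ell_\nu\le600L(2/3)^{\nu_*-\nu}$, so (9) gives
$$\kappa_\nu\le CL(\nu_*-\nu+1)^2(2/3)^{\nu_*-\nu},\qquad\sum_{\nu<\nu_*}\kappa_\nu^m\le CL^m.$$

Now let $\nu\ge\nu_*$. We apply (6) to $\Omega_\nu$ with $q=N$. It suffices that $\Delta_k(\omega_\nu,\Omega_\nu)\ge CN^2/\Gamma_\nu$, which amounts to at most $CN^2$ conditions for each $k$. Since $N^4\le e^{4L}\le\varepsilon_\nu^{-1/100}$, step $\nu$ excludes a measure of at most
$$C\kappa_\nu^mN^4/\Gamma_\nu\le C\kappa_\nu^m\varepsilon_\nu^{3/100}.$$

Adding the two ranges, we obtain
$$\operatorname{meas}(\mathcal O\setminus\mathcal O_\infty)\le C\beta L^m+C\sum_\nu\ell_\nu^{2m}\varepsilon_\nu^{3/100}\le C(\beta L^m+\beta^{1/40}).$$

**Case II: dispersionless chains.** Here we run part B with $L=1$. Let $\mathcal V_d$ denote the variables $\theta,I$ and the $z_j$ with $d_j\le d$. We claim that the generator at step $\nu$, and $\Omega_{\nu+1}-\Lambda$, involve only $\mathcal V_{2\nu+2}$.

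Suppose that this holds for the earlier steps. Their transformations move only $\mathcal V_{2\nu}$ and depend only on these variables. So $H^\nu$ is a function of $\mathcal V_{2\nu+1}$ and $t$, plus unchanged terms of $H$ at sites with $d_j>2\nu$. The unchanged terms do not depend on $\theta,I$, and apart from $\frac12\lambda_jz_j^Tz_j$ they have degree at least three.

It follows that $P$ and $G_1$ involve only $\mathcal V_{2\nu+1}$. The formulas of Lemma 2 introduce no further variables, because $\Omega_\nu-\Lambda$ involves only $\mathcal V_{2\nu}$. Hence $F_1$ involves only $\mathcal V_{2\nu+1}$, and $G_2$ and $F_2$ only $\mathcal V_{2\nu+2}$. This proves the claim.

The spectrum of $\Omega_\nu$ thus consists of points of $\mathcal L$ and the eigenvalues of a fixed block of at most $4m\nu$ sites. The second argument of Case I now applies at every step, with $C(\nu+1)$ in place of $N$. The total excluded measure is at most $C\beta^{1/40}$.

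Finally, $z_j$ is moved only at steps $\nu\ge d_j/2-1$. Summing (10) over these steps gives the last bound of Theorem 1.

**D. The deviation vectors**

Fix $\xi\in\mathcal O_\infty$ and $k\ne0$, and let $\nu$ be the least index with $|k|\le\kappa_\nu$. By (5) and (10), the limit operator $U_k$ differs from the one at step $\nu$ by at most $C\kappa_\nu\varepsilon_\nu^{3/4}\le1/(2\Gamma_\nu)$. Hence $\|(1-U_k)^{-1}\|\le2\Gamma_\nu$. If $\nu\ge1$, then
$$\log\Gamma_\nu=\tfrac3{100}\sigma_{\nu-1}\kappa_{\nu-1}\le s|k|/8.$$
In all cases, therefore,

$$\|(1-U_k)^{-1}\|\le2\beta^{-1/25}e^{s|k|/8}.\tag{13}$$

In particular $k\cdot\omega\notin2\pi\mathbb Z$, so the orbits are dense on the torus.

Let $a=\partial_I^2Q^\infty$ and $b=\partial_I\partial_zQ^\infty$, evaluated at $I=0$, $z=0$. The variational equations of $H^\infty$ on the torus are
$$\delta\dot\theta=a\,\delta I+b\,\delta z,\qquad\delta\dot I=0,\qquad\delta\dot z=J\Omega\,\delta z+Jb^T\delta I.$$
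On the strip of width $s/2$ we have $b=O(\beta^{3/4})$, and the average of $a$ is $T_0+O(\beta^{3/4})$.

Write $\partial=\partial_t+\omega\cdot\partial_\theta$. By (8), (13) and the case $k=0$ of Lemma 2, the equation
$$\partial Y=J\Omega Y+Jb^T$$
has a periodic matrix solution, bounded by $\beta^{1/2}$ on the strip of width $s/4$. Let $T$ be the average of $a+bY$ over $\theta$ and $t$. Then $T=T_0+O(\beta^{3/4})$, which is invertible by (H3). By (13) again, $\partial Z=a+bY-T$ has a periodic solution that is bounded for real $\theta$.

Now set
$$\rho=\delta I,\qquad w=\delta z-Y\rho,\qquad\eta=\delta\theta-Z\rho-Y^TJw.$$
Then $\dot w=J\Omega w$. Using $J^TJ=1$ and $J^2=-1$, we find $\frac d{dt}(Y^TJw)=bw$, and therefore $\dot\eta=T\rho$. The change of variables is triangular and bounded, with bounded inverse, and $J\Omega$ is skew-symmetric. This is the form (2), so Lemma 1 proves (ii).

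**E. Localization in real space**

For a chain, let $z_j(\varphi,t)$ be the components of $X$, and put
$$a_j=\sum_k\sup_t\|\hat z_j(k,t)\|.$$
This norm is submultiplicative. By analyticity, $a_j\le\beta^{1/2}$, and the modes with $|k|>4L/s$ contribute at most $\beta^{1/2}e^{-L}$.

If $d_j\ge2$, neither bond at $j$ touches $S$, and
$$(\partial-\lambda_jJ)z_j=J\nabla_{z_j}\big(B_j+\beta W_{j-1}+\beta W_j\big).$$
Expanding in power series, we bound the norm of the right side by
$$Ca_j^3+C\beta\max_{|i-j|\le1}a_i\le C_1\beta\max_{|i-j|\le1}a_i.$$

Remove from $\mathcal O_\infty$ those $\xi$ for which $\operatorname{dist}(k\cdot\omega\pm\lambda,2\pi\mathbb Z)<C_2\beta$ for some $\lambda\in\mathcal L$ and $|k|\le4L/s$. The index $k=0$ removes nothing, by (H1), and the others remove a measure $O(\beta L^m)$, by (12). Call the remaining set $\mathcal O_*$. For a system that is not a chain, put $\mathcal O_*=\mathcal O_\infty$.

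If $C_2$ is a sufficiently large multiple of $C_1$, formula (8) gives
$$a_j\le e^{-1}\max_{|i-j|\le1}a_i+\beta^{1/2}e^{-L}.$$
Induction on $d$ yields $\max_{d_j\ge d}a_j\le\beta^{1/2}(e^{1-d}+2e^{-L})$. This proves (iii) and completes the proof of Theorem 1. ∎

## 5. Breakdown of the GALI law in larger systems

We now show that the scale $\beta(\log N)^m\sim1$ cannot be improved under (H1)–(H3). The mechanism is parametric resonance with the band, akin to the finite-size instabilities of periodic breathers [22].

Fix $\lambda\in(0,\pi)$, and consider $m$ rotors coupled to $N-m$ identical oscillators:

$$H=\tfrac12\|y\|^2+\tfrac\lambda2\|z\|^2+\beta W(\theta,z,t).\tag{14}$$

With $y=\xi+I$, $\mathcal O=[1,2]^m$ and $s=1/2$, this has the form (3).

**Theorem 2.** *There is $C=C(m)$ such that, for every $0<\beta\le1/16$ and $N>m$, there is a coupling $W$ with $|W|_{1/2}\le1$ and the following property. For all $\omega\in[0,2\pi]^m$ outside a set of measure at most*
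$$\frac C{\beta(\log N)^m},$$
*every torus of (14) of frequency $\omega$, of the kind described in Theorem 1(i), has a positive Lyapunov exponent.*

In Theorem 1 the map $\xi\mapsto\omega$ has a uniformly Lipschitz inverse. For this coupling, then, (i) and (ii) can hold together only on a set of measure $O(1/(\beta(\log N)^m))$.

*Proof.* We may assume that $N$ is large, since otherwise the bound is trivial. Put $\kappa=\lfloor\frac12\log N\rfloor$ and $g=e^{-\kappa}$. Assign a separate oscillator to each triple $(k,p,c)$ with
$$0<|k|\le\kappa,\qquad p\in\mathbb Z,\ |p|\le\kappa+1,\qquad c\in\tfrac g2\mathbb Z\cap[0,1].$$
There are at most $C\kappa^{m+1}e^\kappa\le N-m$ triples. Write the coordinate of each oscillator as a complex number $\zeta$, and let
$$W=\sum_{(k,p,c)}\left(\frac c2|\zeta_{kpc}|^2+\frac g2\operatorname{Re}\big(e^{i(k\cdot\theta-2\pi pt)}\zeta_{kpc}^2\big)\right).$$
Its holomorphic extension to $D_{1/2}$ satisfies $|W|\le1$ and $|\partial_\theta W|\le C\kappa e^{-\kappa/2}$.

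*Most frequencies are resonant.* Call $\omega$ resonant if $k\cdot\omega\in[2\lambda,2\lambda+2\beta]$ modulo $2\pi$ for some $0<|k|\le\kappa$. We show that the other frequencies have measure at most $C/(\beta\kappa^m)$.

If $m\ge2$, there are at least $\kappa^m/C$ pairwise non-parallel vectors $k$ in this range. The corresponding variables $k\cdot\omega$ modulo $2\pi$ are uniform and pairwise independent, so the bound follows from Chebyshev's inequality.

If $m=1$, Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le\kappa$ and $|\omega/2\pi-a/q|\le1/(q\kappa)$. The points $k\omega/2\pi$, $1\le k\le q$, then meet every closed arc of length $3/q$ in $\mathbb R/\mathbb Z$. A nonresonant $\omega$ must have $q<3\pi/\beta$, and such $\omega$ have measure at most $C/(\beta\kappa)$.

After discarding a further measure $C\kappa^{-m}$, we may also assume that
$$\operatorname{dist}(l\cdot\omega,2\pi\mathbb Z)\ge\kappa^{-m}|l|^{-m-1}\qquad\text{for all }l\in\mathbb Z^m\setminus\{0\}.$$

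*The angles rotate almost uniformly.* On a torus with such a frequency, write $\theta=\varphi+u(\varphi,t)$. Then $\partial^2u=-\beta\,\partial_\theta W$ on the strip of width $1/4$. Apply (8) twice to each nonzero Fourier mode, and integrate the zero mode directly. For real $\varphi$, this shows that $u$ differs from a constant by at most $C\kappa^{2m+1}e^{-\kappa/2}\le1/(2\kappa)$.

*One oscillator is unstable.* Since $\omega$ is resonant, there is a triple $(k,p,c)$ for which
$$\Delta=\lambda+\beta c-\tfrac12(k\cdot\omega-2\pi p)\quad\text{satisfies}\quad|\Delta|\le\beta g/2.$$
Along an orbit of the torus, $k\cdot\theta-2\pi pt=\psi(t)+\alpha(t)$, where $\dot\psi=k\cdot\omega-2\pi p$ and $|\alpha|\le1/2$. The variable $w=e^{i\psi/2}\zeta_{kpc}$ obeys
$$\dot w=-i\Delta w-i\beta g\,e^{-i\alpha}\,\bar w.$$
For $V=-\operatorname{Im}w^2$ we obtain
$$\dot V=2\Delta\operatorname{Re}w^2+2\beta g\cos\alpha\,|w|^2\ge\tfrac12\beta g|w|^2\ge\tfrac12\beta g|V|.$$

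Every nonzero solution is thus unbounded in the future or in the past, so this oscillator is at rest on the torus. Its deviation then obeys the same linear equation, and grows exponentially whenever $V(0)>0$. ∎

The flow preserves volume. So if all $2N$ initial deviation vectors have $V(0)>0$, which is an open condition, $\mathrm{GALI}_{2N}$ decays exponentially even though the orbit is quasiperiodic.

## 6. Application to a parametrically driven quartic lattice

The individual sites of the models in [1] are not assumed integrable, so we must first bring them to the form (3).

Let $h$ be an analytic, periodically forced Hamiltonian with one degree of freedom, and let $f$ be its time-one map. A *twist family* for $h$ is a family of time-periodic analytic symplectic charts, indexed by $\xi$ in a compact set of positive measure, in which $h$ becomes $\xi I+A$ with $A$ as in (H2) and (H3), for some $s$ and $M$. We require the charts to be bounded and Lipschitz in $\xi$ on a fixed complex domain.

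**Lemma 3.** *Twist families exist arbitrarily close to:*

*(a) an elliptic equilibrium with Floquet multipliers different from $\pm1$, if $h$ has no cubic term and the time average of its quartic term along the linearized solutions is a definite quartic form $g_4$;*

*(b) an analytic invariant circle with nonzero twist, on which $f$ is analytically conjugate to a Diophantine rotation.*

*Proof.* If a symplectic map $\mathcal C$ conjugates the time-one maps of two flows $\psi^t$ and $\phi^t$, then $\phi^t\circ\mathcal C\circ(\psi^t)^{-1}$ is periodic and conjugates the flows. So only time-one maps matter.

We claim that, for every $p$ and all small $\delta>0$, the map $f$ is conjugate to the time-one map of

$$\alpha y+\delta\,G_\delta(y)+O(\delta^p)\tag{15}$$

on a fixed complex neighbourhood of $\{(\theta,y)\in\mathbb T\times[1,2]\}$. Here $|\alpha|\le\pi$, the functions $G_\delta$ are uniformly bounded, $|G_\delta''|\ge c>0$ on $[1,2]$, and the conjugacy is symplectic up to a constant factor.

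In case (a), the Floquet and Birkhoff normalizations [23] write $f$ as a rotation $e^{\lambda J}$ composed with the time-one map of $g+O(\|z\|^{2p+2})$. The polynomial $g=g_4+\cdots$ is invariant under the rotation. This holds whether or not $\lambda/2\pi$ is rational.

Scaling $z$ by $\sqrt\delta$ gives the Hamiltonian $\delta(g_4+O(\sqrt\delta))+O(\delta^p)$. Since $g_4$ is definite, the level curves of the polynomial part are star-shaped on a fixed annulus. In its action-angle variables it equals $\delta(\gamma y^2+O(\sqrt\delta))$, with $\gamma\ne0$. The rotation preserves each level curve and commutes with the flow. It is therefore a translation in $\theta$ by its rotation number $\lambda$, which gives (15) with $\alpha=\lambda$.

In case (b), the Birkhoff normal form at the circle writes $f$ as
$$(\theta,y)\mapsto(\theta+\alpha+\gamma y+\cdots,\ y)+O(y^{p+1}),$$
where the dots denote a polynomial in $y$, and $\gamma\ne0$ is the twist. After scaling $y$ by $\delta$, this is an integrable map composed with a symplectic map $O(\delta^p)$-close to the identity. The latter is exact, because $f$ has an invariant circle. Multiplying its generating function by $t$ exhibits it as the time-one map of a Hamiltonian of size $O(\delta^p)$. This again gives (15).

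Now put $y=y(\xi)+I$, where $\xi=\alpha+\delta G_\delta'(y(\xi))$ ranges over an interval of length at least $c\delta$. Then (15) has the form (3) with $m=N=1$ and $\beta=\delta^{p-1}$, and (H2) holds uniformly in $\delta$.

Parts A–C of section 4 did not use (H3). With $p=81$ they exclude a measure $O(\delta^2)$, and they change the twist, which is at least $c\delta$ in modulus, by $O(\delta^{60})$. It remains to fix a small $\delta$, take $\omega$ as the new parameter, and rescale $I$ so that the charts are symplectic. ∎

Consider now a nearest-neighbour lattice built from finitely many types of analytic sites and bonds. Suppose that the on-site Hamiltonians are even about an elliptic equilibrium, with Floquet angles satisfying (H1), and that the bond energies vanish there together with their first derivatives. We use twist families at the sites of $S$ and Floquet coordinates elsewhere, and take for $\mathcal O$ the product of the $m$ parameter sets.

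This gives a chain in the sense of section 3. Indeed, on a fixed domain $D_s$,
$$\sum_j|B_j|\le C\|z\|^4,\qquad\sum_j|W_j|\le C(m+\|z\|^2),$$
and at most $2m$ bonds depend on $\xi$. Hence $s$ and $M$ are independent of $N$ and of the positions of the excited sites. The charts have bounded derivatives with bounded inverses, so (1) also holds in the original variables. The amplitudes of the excited sites do not shrink as $\beta\to0$.

The first model of [1], with fixed or free ends, is

$$H=\sum_j\left\{\tfrac12\dot x_j^2+\tfrac12(1-\varepsilon_d\cos\omega_dt)x_j^2-\tfrac14x_j^4+\tfrac K4(x_{j+1}-x_j)^4\right\}.\tag{16}$$

Rescale time so that the driving period is one, and assume that the monodromy matrix of the linear Mathieu equation has trace in $(-2,2)$. Then (H1) holds with a single angle $\lambda\ne0$. The average of $-x^4/4$ along any nonzero linear solution is negative, so Lemma 3(a) applies. The chain is dispersionless, and Theorem 1 gives the following.

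**Corollary 1.** *Under this assumption, fix $m$ and a twist family for each excited site. There are $K_0,C>0$ such that, for $0<K\le K_0$ and every $N\ge m$, the lattice (16) has localized invariant $m$-tori for all $\xi\in\mathcal O$ outside a set of measure at most $CK^{1/40}$. They are linearly stable, their tails decay superexponentially, and they obey the GALI law (1).*

The drive need not be weak. The dimension $m$ refers to the stroboscopic map, so the driving frequency is not counted.

## 7. Application to $N$ coupled standard maps

The second model of [1] is

$$\begin{aligned}x_j'&=x_j+y_j',\\ y_j'&=y_j+\frac{K_j}{2\pi}\sin2\pi x_j-\frac\beta{2\pi}\big[\sin2\pi(x_{j+1}-x_j)+\sin2\pi(x_{j-1}-x_j)\big],\end{aligned}\tag{17}$$

with $x_0=x_{N+1}=0$. We let the $K_j$ take values either in a fixed finite subset of $(0,4)$, and then put $x_*=1/2$, or in a fixed finite subset of $(-4,0)$, and then put $x_*=0$. This includes all the choices of $K_j$ made in [1].

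In the variables $u_j=2\pi(x_j-x_*)$ and $v_j=2\pi y_j$, the system (17) is the time-one map of
$$H=\begin{cases}2\sum_{j=1}^N|K_j|(1-\cos u_j)+2\beta\sum_{j=0}^N\cos(u_{j+1}-u_j),&0\le t<\tfrac12,\\[2pt] \sum_{j=1}^Nv_j^2,&\tfrac12\le t<1.\end{cases}$$
The boundary terms are multiples of $\cos u_1$ and $\cos u_N$. After subtracting constants, all bonds are therefore $O(\|u\|^2)$. The sign of $\beta$ can be absorbed in $W$.

The linearization of one uncoupled map is $\left(\begin{smallmatrix}1-|K_j|&1\\-|K_j|&1\end{smallmatrix}\right)$. Its upper right entry is positive, so it is symplectically conjugate to $e^{\lambda_jJ}$ with
$$\lambda_j\in(0,\pi),\qquad2\cos\lambda_j=2-|K_j|.$$
Thus (H1) holds.

Along a nonzero linear orbit $u(n)=a\cos(\lambda_jn+\phi)$, the mean of $u^4$ is at least $(a^2/2)^2$. The average of the quartic term $-|K_j|u^4/24$ is therefore negative definite, and Lemma 3(a) applies. It applies in particular at the value $K_j=2$ used in [1], where $\lambda_j=\pi/2$ is a strong resonance. Lemma 3(b) allows excitations of larger amplitude as well.

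Theorem 1 with $L=c|\beta|^{-1/m}$ now gives the following.

**Corollary 2.** *Fix $m$, a twist family for each excited map, and $\delta>0$. There are $\beta_1,c,C>0$ such that the following holds whenever*
$$0<|\beta|\le\beta_1,\qquad m\le N\le\exp\big(c|\beta|^{-1/m}\big),$$
*for any positions of the excited maps. For all but a fraction $\delta$ of the frequencies in $\mathcal O$, the system (17) has a linearly stable invariant torus of dimension exactly $m$, on which the GALI law (1) holds. On this torus, at every site $j\notin S$,*
$$|x_j-x_*|+|y_j|\le C|\beta|^{1/2}\Big(e^{-d_j}+e^{-c|\beta|^{-1/m}}\Big).$$

## 8. Conclusions

How long does localized quasiperiodic motion last, and what is the dimension of the tori that carry it? These questions were raised in [1]. At weak coupling we have constructed, in both models, motions that last forever and fill tori whose dimension equals the number of excited sites. We have also proved that the GALI indices identify this dimension correctly.

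Without linear dispersion, the length of the lattice plays no role. With dispersion, a harmonic of order $|k|$ resonates with the band with probability of order $\beta$, and its amplitude is exponentially small in $|k|$. Only the $O((\log N)^m)$ lowest harmonics are strong enough to see the band as a continuum. This explains the parameter $\beta(\log N)^m$, which Theorems 1 and 2 show to be the correct one for the class (3).

The results have three limitations. First, the constants have not been evaluated, so we do not certify the particular orbits computed in [1]. Second, the initial conditions used there for the maps, with all other sites exactly at rest, need not lie on our tori. The additional frequency reported for those orbits is thus neither confirmed nor contradicted. Third, the coupling in Theorem 2 is not of nearest-neighbour type, and it remains open whether the standard map chain itself loses its stable localized tori when $\beta(\log N)^m$ becomes large.
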